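\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Perp}{\mathbin{\perp\!\!\!\perp}}

\begin{document}

\title[Unmating maps with clusters]{Unmating rational maps with cluster points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharland proved that a bicritical rational map with a fixed cluster point, or
a quadratic rational map with a period two cluster cycle, is a mating, and he
described the polynomials involved. We give a short proof which needs no
classification of these maps. An equator is drawn directly around one critical
cycle, and the polynomials are then read off from a single ray class. We also
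recover the multiplicities of the shared matings in the period two case.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mating was introduced by Douady and Hubbard \cite{Douady} as a way of
assembling a rational map from two polynomials. Conversely, one may ask whether
a given rational map is a mating, and of what. Sharland \cite{Sh2} answered
this for maps with cluster cycles of period one or two. His proof determines
which combinatorial data can occur, realises each of them by a mating using Tan
Lei's theorem, and then applies the two classification theorems of \cite{Sh1}
to identify the given map with one of these matings.

We start instead from the rational map and exhibit an equator for it. In the
fixed case this is the boundary of a neighbourhood of half of the star of the
cluster. In the period two case there are two half stars, and we join them by
an arc whose twisting number solves the equation $2m=m+j$. The classification,
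the list of admissible data and Tan Lei's theorem all drop out of the proofs of
Theorems~\ref{main1} and~\ref{main2}. We use only the general equator criterion
and standard facts about wakes, both stated below.

Several ideas come from earlier work. To the best of my knowledge, the use of
an invariant star to produce an equator goes back to Wittner's shared matings
with rabbits \cite{Wittner}. The shape of a periodic ray class
(Lemma~\ref{l:tree}) was observed in \cite{Sh2} and put in general form by Jung
\cite[\S2.3]{Jung}. Lemma~\ref{l:apart} is in \cite{Sh1}, with a proof
suggested by Rees, which we recast in terms of moduli. The annulus between the
two stars is used in \cite{Sh1} to compare two maps, and the role of arcs of
minimal length in Lemma~\ref{l:secondary} is taken from \cite{Sh2}. No result
of \cite{Sh1} or \cite{Sh2} is assumed.

\subsection{Definitions}

Throughout, $F$ is a rational map of degree $d\ge2$ with just two critical
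points $c$ and $c'$. They lie on disjoint cycles $W$ and $B$ of the same period
$n$, which we colour \emph{white} and \emph{black}. Each point of $W\cup B$ is
joined to the Julia set by the internal ray of angle $0$ of its Fatou
component. We call these closed arcs \emph{arms}; the map $F$ permutes the $n$
arms of each colour cyclically.

A \emph{cluster point} is a point $x$ at which a white arm and a black arm both
land. If $x$ has period $k$, then $n=kq$ and $q$ arms of each colour land at
$x$. Their union is the \emph{star} of $x$. Since $F^k$ preserves their cyclic
order, the colours alternate and $F^k$ moves each arm $2p$ places
anticlockwise, with $p$ prime to $q$. The \emph{rotation number} of the cluster
is $p/q$.

We consider two cases: $k=1$ with $d$ arbitrary, and $k=d=2$. We assume
$q\ge2$. Indeed, for $q=1$ the first case is just $z^d$, the mating of $z^d$
with itself, and the second cannot occur because a quadratic map has at most
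one $2$-cycle.

A cycle of $q$ angles has \emph{rotation number} $p/q$ under $t\mapsto Dt$ if
this map moves each of them $p$ places anticlockwise. An angle of period $2q$
under doubling has \emph{$2$-angular rotation number} $p/q$ if its even and odd
iterates lie in two disjoint arcs, and each of the two sets has rotation number
$p/q$ under $t\mapsto4t$.

\subsection{Matings}

A \emph{centre} is a polynomial $P(z)=z^d+a$ whose critical point is periodic.
The \emph{formal mating} $G$ of two centres $P_1,P_2$ acts on the sphere
obtained by gluing their planes along the circles at infinity, angle $t$ to
angle $-t$. Each pair of glued external rays forms an edge, again called a
\emph{ray}, from a vertex in $J(P_1)$ to a vertex in $J(P_2)$. The connected
components of the resulting abstract graph are the \emph{ray classes}. We say
that $F$ is the \emph{mating} of $P_1$ and $P_2$, and write
$F\cong P_1\Perp P_2$, if there is a continuous map $\phi$ onto $\CC$ with
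$\phi\circ G=F\circ\phi$ which collapses exactly the ray classes and is
conformal on the interiors of the filled Julia sets. In that case no ray class
separates the sphere, and by Moore's theorem $\phi$ is a uniform limit of
orientation preserving homeomorphisms (see \cite[\S2]{Meyer}). In particular,
collapsing a ray class preserves the cyclic order of the arcs attached to it.

We need the following standard facts; see \cite{Milnor} for $d=2$ and
\cite{EMS} for all $d$. A \emph{root point} of a bounded Fatou component of
period $n$ is a boundary point fixed by $P^n$. There is only one if $d=2$.

\begin{enumerate}
\item[(P1)] A centre of period $n\ge2$ has $d$ \emph{associated angles}, those
of the parameter rays of period $n$ which land on its hyperbolic component.
Each angle of period $n$ is associated to exactly one centre of period $n$. Two
of the associated angles bound the \emph{wake}, which contains the centre and
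the other $d-2$ rays. We identify a wake with its open arc of angles. Wakes are
nested or disjoint. For every centre in a wake, the dynamic rays at the two
ends of the wake land together.

\item[(P2)] The dynamic rays at the associated angles land at root points of
the Fatou component of the critical value. Conversely, if such a root point has
period $n$, every ray landing there has an associated angle.

\item[(P3)] The rays landing on a periodic orbit are periodic, with a common
period. At each point of the orbit, the first return map either permutes the
rays transitively, or there are two rays and it fixes both.

\item[(P4)] If at least two rays land at each point of the orbit, the angles at
each point cut the circle into open arcs, called \emph{sectors}. The orbit has
a unique shortest sector, its \emph{characteristic arc}, and the corresponding
region of the plane contains the critical value. This arc is a wake containing
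$P$, whose period is that of the rays.

\item[(P5)] Suppose the orbit has period $k$, where $k=1$ or $k=d=2$, and that
its rays have rotation number $p/q$ with $q\ge2$. Then this wake belongs to a
$p/q$-satellite of the component of period $k$, and has length
$(d^k-1)/(d^{kq}-1)$. It lies in no larger wake, except that for $k=2$ it lies
in the wake $I=(1/3,2/3)$ of the $1/2$-limb $\M_{1/2}$.
\end{enumerate}
The centre of the satellite in (P5) is a \emph{$p/q$-rabbit} if $k=1$, and is
the \emph{double rabbit} $f_{p/q}$ if $k=2$. For $k=1$ the length $\ell$ is
found by noting that the sectors have lengths $\ell,d\ell,\dots,d^{q-1}\ell$.
For $k=2$ it is given by the subwake formula \cite[(1)]{Schleicher}.

\subsection{Equators}

An \emph{equator} for $F$ is an oriented Jordan curve $E$, disjoint from the
postcritical set, such that $F^{-1}(E)$ with the pulled back orientation is a
single curve isotopic to $E$ relative to the postcritical set.

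\begin{thm}[Thurston, Wittner, Rees]\label{t:equator}
A hyperbolic postcritically finite rational map with an equator is the mating
of two postcritically finite polynomials.
\end{thm}

The equator makes the map Thurston equivalent to a formal mating
(\cite[Theorem~7.2.1]{Wittner}; see also \cite[\S4]{Meyer} and
\cite[Theorem~3.2]{Jung}), and $\phi$ is then supplied by
\cite[\S1.15]{Rees} or \cite[Theorem~1.7]{Shishikura}. For our maps $F$, each
polynomial carries one of the two critical points, so it is a centre of period
$n$.

\begin{lem}\label{l:equator}
Let $Y$ be a finite tree which contains $W$ and misses $B$. If $F^{-1}(Y)$
contains a tree $Y'$ isotopic to $Y$ relative to $W\cup B$, then $F$ is a
mating.
\end{lem}

\begin{proof}
Thicken $Y$ to a closed disc $D$ which misses $B$. Since $D$ contains exactly
one of the two critical values, $F^{-1}(D)$ is a disc. It is a neighbourhood of
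$Y'$ and it misses $B$. Nested discs containing the same points of $W\cup B$
are isotopic relative to $W\cup B$. Hence $D$ and $F^{-1}(D)$ are isotopic to
thin neighbourhoods of $Y$ and $Y'$ respectively, and so to each other. Thus
$\partial D$ is an equator.
\end{proof}

\subsection{The ray class of a cluster point}\label{s:class}

Let $F\cong P_1\Perp P_2$ be any representation of $F$ as a mating, and put
$T=\phi^{-1}(x)$. The $2q$ arms at $x$ lift to internal rays of the
polynomials, attached to $T$ at root points.

\begin{lem}\label{l:tree}
The class $T$ is a finite tree. It has a vertex $z$ of period $k$ with exactly
$q$ rays, and these have rotation number $p/q$. Every other vertex has period
$n$ and at most two rays.
\end{lem}

\begin{proof}
Since $T$ contains a periodic vertex, (P3) shows that all its rays have the
same period. So $T$ is finite, and it is a tree because it does not separate.
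The map $G^k$ is an automorphism of $T$. It cannot reverse an edge, as the two
ends lie in different Julia sets, so it fixes a vertex $z$.

Now attach the arms to $T$. Then $G^k$ is an automorphism of a plane tree which
preserves the cyclic order at each vertex, and it turns the arms through $p/q$
of a revolution. Such an automorphism is the identity as soon as it fixes an
edge. So $G^n$ fixes every edge, while $G^{jk}$ fixes none for $0<j<q$. The
rays at $z$ are therefore rotated by $p/q$, and there are $q$ of them by (P3).
An iterate fixing another vertex $w$ fixes the path from $z$ to $w$, so $w$ has
period $n$. Its rays are fixed by $G^n$, so there are at most two by (P3).
\end{proof}

We fix some notation. Let $f$ be the polynomial whose Julia set contains $z$,
and let $h$ be the other one. All angles are read in the plane of $f$. On the
other side they are therefore angles for the complex conjugate $\bar h$, and
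$t$ is associated to $\bar h$ exactly when $-t$ is associated to $h$. Put
$\eps=1/(d^n-1)$, so that all angles of period $n$ are multiples of $\eps$. By
(P4) and (P5), the characteristic arc of the orbit of $z$ is a wake
\[
  \Sigma=\bigl(\theta,\ \theta+(d^k-1)\eps\bigr)
\]
containing $f$. The angles landing on the orbit of $z$ form the orbit of
$\theta$.

\begin{lem}\label{l:alt}
\mbox{}
\begin{enumerate}
\item If a vertex $w\ne z$ of $T$ lies in $J(f)$ and has two rays, then the
characteristic arc of its orbit is a wake of period $n$ which contains $f$ and
lies strictly inside $\Sigma$.
\item If there is no such vertex, some iterate of $\theta$ is associated to
$\bar h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This wake and $\Sigma$ both contain $f$, so they are nested. They differ,
since $w$ is not on the orbit of $z$, and $\Sigma$ is the larger by (P5).

(2) In this case every vertex of $T$ in $J(h)$ is a neighbour of $z$. So the
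arms coming from $h$ are attached at neighbours of $z$, which are thus root
points of period $n$. An iterate of such a point is a root point of the
critical value component, and it receives an iterate of the ray $\theta$. Apply
(P2).
\end{proof}

\subsection{Main results}

The following are the three main theorems of \cite{Sh2}. The first two are
stated in their strong form, which covers every representation of $F$ as a
mating.

\begin{mthm}\label{main1}
A bicritical rational map $F$ with a fixed cluster point of rotation number
$p/q$ is a mating. Whenever $F$ is written as a mating, one polynomial is a
$p/q$-rabbit and the other has an associated angle of rotation number
$(q-p)/q$.
\end{mthm}

\begin{mthm}\label{main2}
A quadratic rational map $F$ with a period two cluster point of rotation number
$p/q$ is a mating. Whenever $F$ is written as a mating, exactly one polynomial
lies in $\M_{1/2}$, and it is one of the two centres of period $2q$ in the
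$p/q$-sublimb of the period two component. The other polynomial has an
associated angle of $2$-angular rotation number $(q-p)/q$.
\end{mthm}

In the period two case $c$ and $F(c')$ lie in the same star
(Lemma~\ref{l:apart}). The \emph{critical displacement} $\delta$ is the number
of anticlockwise steps from the arm of $c$ to the arm of $F(c')$. It is an odd
residue modulo $2q$. For $F\cong P_1\Perp P_2$ we take $c$ to be the critical
point coming from $P_1$.

\begin{mthm}\label{main3}
For each $p/q$ with $q\ge2$ and each odd $\delta$, there are two, three or four
ordered pairs of quadratic centres whose mating has a period two cluster cycle
with data $(p/q,\delta)$. All three multiplicities occur.
\end{mthm}

\section{Fixed cluster points}

\begin{proof}[Proof of Theorem~\ref{main1}]
The union $Y$ of the white arms is a tree with $F(Y)=Y$. By
Lemma~\ref{l:equator} with $Y'=Y$, the map $F$ is a mating.

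Take any representation of $F$ as a mating. The closure of $\Sigma$ contains
exactly $d$ multiples of $\eps$, so these are the $d$ angles associated to $f$.
Hence $\Sigma$ is the wake of $f$ itself, and $f$ is a $p/q$-rabbit. No angles
are left to bound a smaller wake of period $n$, so by Lemma~\ref{l:alt} some
iterate $a$ of $\theta$ is associated to $\bar h$. Then $-a$ is associated to
$h$. It has rotation number $(q-p)/q$, because negation reverses cyclic order.
\end{proof}

\section{Period two cluster cycles}

Now $k=d=2$ and $n=2q\ge4$. Let $S_0$ be the star containing $c$, let
$S_1=F(S_0)$ be the other star, and let $\Omega=\CC\setminus(S_0\cup S_1)$ be
the annulus between them. The map $F$ takes each star homeomorphically onto the
other.

\subsection{Construction of an equator}

\begin{lem}\label{l:apart}
The critical point $c'$ lies in $S_1$.
\end{lem}

\begin{proof}
Otherwise both critical values lie in $S_1$. Then $F^{-1}$ has a univalent
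branch $\psi$ on the disc $\CC\setminus S_1$ with $\psi(S_0)=S_1$. The annulus
$\psi(\Omega)$ lies in $\Omega$ and separates the stars. It is not all of
$\Omega$, since it misses $F^{-1}(S_1)\setminus S_0$. Its modulus is therefore
smaller than that of $\Omega$, which is absurd.
\end{proof}

\begin{prop}\label{p:equator}
The map $F$ is a mating.
\end{prop}

\begin{proof}
By Lemma~\ref{l:apart}, $F^{-1}(S_1)$ consists of $S_0$ and a second star
$S_0^*$, which is attached to $S_0$ at $c$ and otherwise lies in $\Omega$. Let
$u=F^{n-1}(c)\in S_1$. As $n>2$, this point has two distinct preimages, one in
$S_0$ and one, $u^*$, in $S_0^*$.

Call an arc from $c$ to $u$ with interior in $\Omega$ a \emph{bridge}. Write
$\simeq$ for isotopy fixing both stars, and let $\tau$ be the Dehn twist about
the core curve of $\Omega$. Up to $\simeq$, any two bridges differ by a power
of $\tau$.

Since $F(u)=c$, a bridge $e$ has a lift starting at $u$, and this lift ends at
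a preimage of $u$. Call $e$ \emph{good} if the lift ends at $u^*$. In that case
we continue the lift inside $S_0^*$ from $u^*$ to $c$, and obtain a new bridge
$e'$. If $Y_i$ is the union of the white arms of $S_i$, then
\[
  Y_0\cup e'\cup Y_1\ \subset\ F^{-1}(Y_0\cup e\cup Y_1).
\]
By Lemma~\ref{l:equator}, it is enough to find a good bridge with $e'\simeq e$.

The annulus $\Omega$ separates the critical values. So $F^{-1}(\Omega)$ is an
annulus which covers $\Omega$ twice; it lies in $\Omega$ and separates the
stars. This has two consequences. First, applying $\tau$ to a bridge switches
the end of its lift, so there is a good bridge $e$. Second, $\tau^2$ lifts to
the Dehn twist of $F^{-1}(\Omega)$, which is isotopic to $\tau$. Hence
$\tau^{2m}e$ is good for every integer $m$. Writing $e'\simeq\tau^je$, we get
\[
  (\tau^{2m}e)'\simeq\tau^m(e')\simeq\tau^{m+j}e .
\]
Take $m=j$.
\end{proof}

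\subsection{The map in $\M_{1/2}$}

Take any representation of $F$ as a mating, with the notation of
Section~\ref{s:class}. Then $\Sigma=(\theta,\theta+3\eps)\subset I$. Let $z_1$
be the landing point of the ray $\theta$, let $z_0=f(z_1)$, and let $A_i$ be
the set of the $q$ angles at $z_i$. The rays $1/3$ and $2/3$ of $f$ land
together, so $A_1\subset I$, and $A_0=2A_1$ lies outside $I$.

For $0\le j<n$, let $\Sigma_j$ be the sector from $2^j\theta$ to
$2^j(\theta+3\eps)$. These are the sectors at $z_1$ for even $j$, and those at
$z_0$ for odd $j$. For $j\le n-2$ we have $3\cdot2^j\eps<1$, so
$\Sigma_j=2^j\Sigma$. In particular $\Sigma_{n-2}$ is longer than $3/4$, so the
other sectors at $z_1$ lie in $I$.

\begin{lem}\label{l:orbit}
Let $b$ be $\theta+\eps$ or $\theta+2\eps$. Then $2^jb\in\Sigma_j$ for
$0\le j<n$, and $2^jb\notin I$ for odd $j$. In particular $b$ has period $n$.
\end{lem}

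\begin{proof}
For $j\le n-2$ this follows from the preceding paragraph, since doubling maps
$I$ off itself. The angle $2^{n-1}b$ doubles to $b\in\Sigma\subset I$, so it is
not in $I$. It lies in $\Sigma_{n-1}$, because the other sectors at $z_0$
double onto sectors disjoint from $\Sigma$.
\end{proof}

So the closure of $\Sigma$ contains exactly four angles of period $n$. The
outer two are associated to $f_{p/q}$. The inner two must then be associated to
a single centre, the \emph{secondary map} $g_{p/q}$, whose wake is
$(\theta+\eps,\theta+2\eps)$.

\begin{prop}\label{p:limb}
The polynomial $f$ is $f_{p/q}$ or $g_{p/q}$, and $h\notin\M_{1/2}$.
\end{prop}

\begin{proof}
The first claim holds because $f$ has period $n$ and lies in $\Sigma$. If $h$
were in $\M_{1/2}$, the rays $1/3$ and $2/3$ would land together on both sides,
and their ray class would separate the sphere.
\end{proof}

\subsection{Matings with the secondary map}

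Let $a_+=2^{n-1}\theta$ and $a_-=2^{n-1}(\theta+3\eps)$. Both belong to $A_0$.
Put
\[
  L_+=(a_+,\,a_++\eps),\qquad L_-=(a_--\eps,\,a_-).
\]
Since $2^n\eps\equiv\eps \pmod 1$, multiplication by $2^{n-1}$ takes the pairs
$\{\theta,\theta+2\eps\}$ and $\{\theta+\eps,\theta+3\eps\}$ to the ends of
$L_+$ and $L_-$ respectively.

\begin{lem}\label{l:secondary}
If $f=g_{p/q}$, then the wake of $\bar h$ is $L_+$ or $L_-$.
\end{lem}

\begin{proof}
The tree $T$ contains a root point of $f$. This point has two rays and is not
$z$. So the path to it from $z$ begins with vertices $z,y,w$, where $y\in J(h)$
and $w\in J(f)$ has two rays. By Lemma~\ref{l:alt}, the characteristic arc of
$w$ is $(\theta+\eps,\theta+2\eps)$. Thus one angle of $y$ lies in
$A_0\cup A_1$, and the other is an iterate of some
$b\in\{\theta+\eps,\theta+2\eps\}$.

The characteristic arc $L$ of the orbit of $y$ is a wake of period $n$
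containing $\bar h$. It is disjoint from $I$ by Proposition~\ref{p:limb}. It is
enough to show that $L=L_\pm$, since the only centre of period $n$ in a wake of
length $\eps$ is its own.

If $q=2$, then $\theta=6/15$ and $L$ has an end in $A_0=\{3/15,12/15\}$. The
wakes with these ends are $(3/15,4/15)=L_+$ and $(11/15,12/15)=L_-$.

Let $q\ge3$, and join the two angles of each point in the orbit of $y$ by a
chord. These chords are disjoint. The $q$ chords with an end in $A_1$ are
permuted cyclically by $t\mapsto4t$, and their other ends form either the set
$R=\{4^ib: 0\le i<q\}$ or the set $2R$. By Lemma~\ref{l:orbit}, $2R$ has
rotation number $p/q$ and lies outside $I$. Disjoint chords from $A_1\subset I$
to $2R$ would reverse cyclic order, giving $p/q\equiv-p/q \pmod 1$. This is
impossible for $q\ge3$.

So the chords match $A_1$ with $R$, and these two sets alternate by
Lemma~\ref{l:orbit}. In a matching by disjoint chords, some chord joins
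neighbouring points. Here $t\mapsto4t$ rotates the configuration, so they all
do. Hence $b$ is joined to $\theta$ or to $\theta+3\eps$. This chord cannot
span an arc of length $\eps$, for that arc would be $L$ and would lie in $I$.
So the chord is $\{\theta,\theta+2\eps\}$ or $\{\theta+\eps,\theta+3\eps\}$.
One of its iterates spans $L_+$ or $L_-$, and this arc has the least possible
length, so it is $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}\label{s:proof2}

\begin{proof}
By Propositions~\ref{p:equator} and~\ref{p:limb}, only the claim about the
angle remains. Some $a\in A_0\cup A_1$ is associated to $\bar h$. For
$f=g_{p/q}$ this is Lemma~\ref{l:secondary}. For $f=f_{p/q}$ it follows from
Lemma~\ref{l:alt}, because $f$ lies in no wake strictly inside its own. The
sets $A_0$ and $A_1$ lie in disjoint arcs and have rotation number $p/q$ under
$t\mapsto4t$. So $-a$, which is associated to $h$, has $2$-angular rotation
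number $(q-p)/q$.
\end{proof}

\section{Shared matings}

To count matings we must also construct them, and for this we quote two more
results. Two quadratic centres which are not in conjugate limbs have a mating
\cite{Tan,Rees}. And if a cycle of $n$ pairs of angles of period $n$ under
doubling spans disjoint chords, then the shortest arc cut off by these chords
is a wake \cite[\S\S1--2]{Milnor}.

\begin{proof}[Proof of Theorem~\ref{main3}]
By Theorem~\ref{main2}, exactly one member of each pair lies in $\M_{1/2}$, and
it is $f_{p/q}$ or $g_{p/q}$. We first count the pairs $(f,h)$ in which it
comes first. Note that if $\phi(z_0)$ is a cluster point of such a mating, with
$h$ of period $n$, then it has period two and rotation number $p/q$. Indeed,
$z_0$ has period $2<n$, so it is the vertex $z$ of Lemma~\ref{l:tree}.

\emph{The case $f=f_{p/q}$.} By Section~\ref{s:proof2}, $\bar h$ has an
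associated angle $a\in A_0\cup A_1$, and $a\in A_0$ since $h\notin\M_{1/2}$.
Conversely, each $a\in A_0$ defines a centre $h\notin\M_{1/2}$, and its mating
with $f$ exists. The $q$ white arms at $z_0$ alternate with the rays of $A_0$.
Each of these rays leads to one black arm, and the ray $a$ leads to the arm of
$F(c')$. So $\phi(z_0)$ is a cluster point, and as $a$ runs through $A_0$ the
displacement takes each odd value once. This gives exactly one pair for each
$\delta$.

\emph{The case $f=g_{p/q}$.} By Lemma~\ref{l:secondary}, $\bar h$ is the centre
with wake $L_+$ or $L_-$. Conversely, if $L_\pm$ is a wake, then it lies
outside $I$ and the mating exists. The ray $a_\pm$ leads from $z_0$ to the root
point $y$ of the critical value component of $h$. The ray $a_\pm\pm\eps$ leads
on from $y$ to the root point of the critical component of $f$. So $\phi(z_0)$
is a cluster point, and the arms of $F(c')$ and $c$ are the two arms on one of
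the $q$ branches at $z_0$. Seen from $z_0$, the arm of $F(c')$ is the nearer
one. By (P4) it leaves the branch on the side of $L_\pm$, which is the left for
$L_+$ and the right for $L_-$. Hence $\delta=1$ for $L_+$ and $\delta=-1$ for
$L_-$. This gives $\eta(\delta)$ pairs, where $\eta(\pm1)=1$ if $L_\pm$ is a
wake, and $\eta=0$ in all other cases.

Now exchange the two polynomials. Applying $F$, we see that there are $\delta$
steps from $F(c)$ to $F^2(c')$, and so $\delta-2p$ steps from $F(c)$ to $c'$.
The exchange therefore replaces $\delta$ by $2p-\delta$, and the total number
of pairs is
\[
  2+\eta(\delta)+\eta(2p-\delta)\ \in\ \{2,3,4\}.
\]

Finally take $p/q=1/4$, as in \cite{Sh2}. In units of $\eps=1/255$ we have
$\Sigma=(86,89)$, $L_+=(43,44)$ and $L_-=(171,172)$. The ends of $L_+$ and
$L_-$ generate the cycles
\begin{gather*}
\{43,44\},\{86,88\},\{172,176\},\{89,97\},\{178,194\},\{101,133\},
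\{202,11\},\{149,22\},\\
\{171,172\},\{87,89\},\{174,178\},\{93,101\},\{186,202\},\{117,149\},
\{234,43\},\{213,86\}.
\end{gather*}
In each row the chords are disjoint, so $L_+$ and $L_-$ are both wakes. The
displacements $\delta=1,3,5,7$ thus have multiplicities $4,3,2,3$.
\end{proof}

\section{Open questions}

The proof of Proposition~\ref{p:equator} shows where the degree matters. In
degree $d$ it is $\tau^d$ which lifts to $\tau$, so the equation becomes
$dm=m+j$, and this need not have an integer solution. Can the residue of $j$
modulo $d-1$ be used to decide which maps of higher degree with a period two
cluster cycle are matings? For a cluster cycle of period $k\ge3$, the bridge
has to be replaced by a tree joining $k$ stars. It would be interesting to know
when such a tree can be chosen so that Lemma~\ref{l:equator} applies.

\begin{thebibliography}{EMS}

\bibitem[Dou]{Douady}
A.~Douady, \emph{Syst\`emes dynamiques holomorphes}, S\'eminaire Bourbaki
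1982/83, Ast\'erisque \textbf{105--106} (1983), 39--63.

\bibitem[EMS]{EMS}
D.~Eberlein, S.~Mukherjee and D.~Schleicher, \emph{Rational parameter rays of
the Multibrot sets}, Dynamical Systems, Number Theory and Applications, World
Scientific, 2016; arXiv:1410.6729.

\bibitem[Jun]{Jung}
W.~Jung, \emph{Quadratic matings and ray connections}, arXiv:1707.00630.

\bibitem[Mey]{Meyer}
D.~Meyer, \emph{Unmating of rational maps, sufficient criteria and examples},
Frontiers in Complex Dynamics, Princeton Univ. Press, 2014; arXiv:1110.6784.

\bibitem[Mil]{Milnor}
J.~Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set: an
expository account}, Ast\'erisque \textbf{261} (2000), 277--333.

\bibitem[Ree]{Rees}
M.~Rees, \emph{A partial description of parameter space of rational maps of
degree two: Part I}, Acta Math. \textbf{168} (1992), 11--87.

\bibitem[Sch]{Schleicher}
D.~Schleicher, \emph{Internal addresses of the Mandelbrot set and Galois groups
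of polynomials}, Arnold Math. J. \textbf{3} (2017); arXiv:math/9411238.

\bibitem[Sh1]{Sh1}
T.~Sharland, \emph{Thurston equivalence for rational maps with clusters},
Ergodic Theory Dynam. Systems \textbf{33} (2013); arXiv:1108.4808.

\bibitem[Sh2]{Sh2}
T.~Sharland, \emph{Constructing rational maps with cluster points using the
mating operation}, J. London Math. Soc. \textbf{87} (2013); arXiv:1108.5324.

\bibitem[Shi]{Shishikura}
M.~Shishikura, \emph{On a theorem of M.~Rees for matings of polynomials}, The
Mandelbrot Set, Theme and Variations, London Math. Soc. Lecture Note Ser.
\textbf{274}, Cambridge Univ. Press, 2000.

\bibitem[Tan]{Tan}
Tan Lei, \emph{Matings of quadratic polynomials}, Ergodic Theory Dynam. Systems
\textbf{12} (1992), 589--620.

\bibitem[Wit]{Wittner}
B.~Wittner, \emph{On the bifurcation loci of rational maps of degree two},
Ph.D. thesis, Cornell University, 1988.

\end{thebibliography}

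\end{document}
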